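\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\tcM}{\widetilde{\mathcal M}}
\newcommand{\mM}{{\mathfrak M}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemm}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the global solvability of the Kirchhoff equation in Hirosawa's class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hirosawa's theorem that the Kirchhoff equation is globally solvable for large data in an ultradifferentiable extension of Manfrin's class. The proof rests on one energy estimate, obtained by iterating a square root and applying Cauchy's inequality, and it differentiates the coefficient of the equation only once. It also covers Manfrin's classes and the larger class for which Hirosawa expected the result to hold.
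\end{abstract}

\section{Introduction}
This paper concerns global solutions of the Cauchy problem for the Kirchhoff equation
\begin{equation}\label{K}
\begin{cases}
\partial_t^2u-\bigl(1+\|\nabla u(t,\cdot)\|^2\bigr)\Delta u=0, & (t,x)\in(0,\infty)\times\R^n,\\
u(0,x)=u_0(x),\quad \partial_tu(0,x)=u_1(x), & x\in\R^n,
\end{cases}
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\R^n)$. A solution on $[0,T)$ is called \emph{strong} if it belongs to $\bigcap_{k=0}^2C^k([0,T);H^{2-k})$.

The equation goes back to Kirchhoff's model of a vibrating string \cite{K}. Global solutions are known for analytic data \cite{B,AS}, for quasianalytic data \cite{Ni,GG11}, and for small decaying data \cite{GH}. For arbitrary Sobolev data a proof was announced in the preprint \cite{MN}, but later work treats the question as open \cite{GG23}. A recent preprint \cite{GG26} constructs blow-up for a forced equation with a different nonlinearity. The data studied here are those with gaps in the spectrum, first considered by Manfrin \cite{M02,M05}.

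Let $v=\hat u$ be the unitary Fourier transform of $u$ in $x$, and put
\[
\cE(t,\xi):=\frac12\bigl(|\xi|^2|v(t,\xi)|^2+|v_t(t,\xi)|^2\bigr).
\]
Thus $\cE(0,\xi)$ is determined by the data. For positive continuous functions $\cM,\tcM$ on $[1,\infty)$ and $\rho,\eta>0$ we write
\[
G(\rho,\eta,\cM,\tcM):=\int_{|\xi|\ge\rho}\tcM\Bigl(\frac{|\xi|}{\rho}\Bigr)
\exp\Bigl(\frac{\eta|\xi|}{\cM(|\xi|/\rho)}\Bigr)\cE(0,\xi)\,d\xi .
\]

\begin{Def}\label{defB}
The class $B(\cM,\tcM)$ consists of the pairs $(u_0,u_1)\in H^1\times L^2$ such that $\sup_jG(\rho_j,\eta,\cM,\tcM)<\infty$ for some $\eta>0$ and some sequence $1\le\rho_1<\rho_2<\cdots$ tending to infinity. \emph{Manfrin's class} $B_\Delta^{(m)}$ is the case $\cM(r)=\tcM(r)=r^m$.
\end{Def}

Global solvability in $B_\Delta^{(m)}$ is due to Manfrin \cite{M02,M05} for $m=2,3$ and to Hirosawa \cite{H06} for $m\ge4$. Hirosawa \cite{H15} then treated weights of infinite order, and his result is Theorem \ref{MThm} below. The only earlier proof we know of is the original one. It estimates all time derivatives of the coefficient
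\[
\Phi(t):=1+\|\nabla u(t,\cdot)\|^2
\]
by a combinatorial formula, and diagonalizes the linearized equation to arbitrary order in a calculus of ultradifferentiable symbols.

Our purpose is to prove the theorem without either step. The coefficient $\Phi$ and the modes $|\xi|<\rho$ together solve a polynomial differential equation of speed $O(\rho)$, on which all the remaining modes act through one scalar forcing term. We construct a modified energy whose coefficients are holomorphic functions of the \emph{state} of this system. The forcing term then appears once, through the chain rule, and is never differentiated. The weights play no part until the last few lines.

Several ingredients are borrowed. The splitting at $|\xi|=\rho_j$ and the restart shortly before the maximal time follow \cite{M02,M05,H06,H15}. Our low frequency variables are the densities of the moments in \cite[Lemma 4.2]{H15}. The use of the Riccati equation is classical in WKB theory, and our modified energy is an approximate Ermakov--Lewis invariant \cite{L}. Iterating on shrinking complex domains until the error is exponentially small is the method of Neishtadt \cite{Ne}. See \cite{BGG} for fast oscillators coupled to a slow system, and \cite{AB} for a related Riccati iteration with coefficients analytic in time. Our contribution is to apply these ideas to the forced system above, which gives Proposition \ref{PropL}.

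\section{Preliminaries and main theorem}
\subsection{Local solutions and energy conservation}
The only result about (\ref{K}) that we quote is the classical local existence theorem, which is also the starting point of \cite{H15}. See \cite{AG,AP}, and the summary in \cite[Theorem A]{GG23} with the remarks preceding it.

\begin{Lemm}\label{local}
For $(u_0,u_1)\in H^2\times H^1$, problem (\ref{K}) has a unique strong solution on a maximal interval $[0,T)$, $0<T\le\infty$. If $T<\infty$, then $\int_{\R^n}|\xi|\cE(t,\xi)\,d\xi$ is unbounded on $[0,T)$.
\end{Lemm}

Multiplying the equation by $\overline{u_t}$ shows that
$E:=\|u_t\|^2+\|\nabla u\|^2+\frac12\|\nabla u\|^4$ is constant in time. Hence
\begin{equation}\label{EC}
1\le\Phi(t)\le1+E,\qquad 2\int_{\R^n}\cE(t,\xi)\,d\xi\le E .
\end{equation}
Throughout the paper we use the constants
\[
K:=E+2,\qquad \kappa:=\frac1{32K^3}.
\]

\subsection{Hirosawa's class}
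We keep the terminology of \cite{H15}.

\begin{Def}
A positive sequence $\{M_k\}_{k\ge0}$ is \emph{log convex} if $M_0\le M_1$ and $M_k/(kM_{k-1})$ is nondecreasing in $k\ge1$. Its \emph{associated function} is
$\mM(r;\{M_k\}):=\sup_{k\ge1}r^k/M_k$. For two such sequences we set
\[
\cB_\Delta(\{M_k\},\{\widetilde M_k\}):=B\bigl(\mM(\cdot\,;\{M_k\}),\,\mM(\cdot\,;\{\widetilde M_k\})\bigr).
\]
\end{Def}

The condition $(u_0,u_1)\in H^1\times L^2$, which is necessary for a strong solution to exist, is implicit in \cite{H15}. Note that $M_k/(kM_{k-1})\ge M_1/M_0\ge1$, so that
\begin{equation}\label{fact}
M_k\ge M_0\,k! .
\end{equation}

\begin{Thm}[{\cite[Theorem 2.1]{H15}}]\label{MThm}
Suppose that $\{L_k\}$ is log convex and $(u_0,u_1)\in\cB_\Delta(\{k!L_k\},\{L_k\})$. Then (\ref{K}) has a unique global strong solution, and there is $\rho>0$ such that
\begin{equation}\label{reg}
\int_{\R^n}\mM\Bigl(\frac{|\xi|}{\rho};\{L_k\}\Bigr)\cE(t,\xi)\,d\xi<\infty
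\quad\text{for all }t\ge0 .
\end{equation}
\end{Thm}

In \cite{H15} the number $\rho$ is allowed to depend on $t$. We shall deduce Theorem \ref{MThm} from the following criterion.

\begin{Thm}\label{Crit}
Let $(u_0,u_1)\in H^2\times H^1$. Suppose that for some $\sigma>0$ the integral
\[
I(\rho):=\int_{|\xi|\ge\rho}|\xi|\exp\bigl(\sigma\rho\,e^{-\kappa|\xi|/\rho}\bigr)\cE(0,\xi)\,d\xi
\]
satisfies $\liminf_{\rho\to\infty}I(\rho)<\infty$. Then the strong solution of (\ref{K}) is global, and for each $\tau\in(0,\infty)$ there is a constant $C_\tau$ such that
\begin{equation}\label{prop}
\cE(t,\xi)\le C_\tau\,\cE(0,\xi)\qquad(0\le t<\tau,\ \text{a.e. }\xi).
\end{equation}
\end{Thm}

\section{Estimates for the linearized equation}
\subsection{Growth of a single mode}
Let $u$ be any strong solution on $[0,T)$. Then $\Phi\in C^1([0,T))$ and
\begin{equation}\label{L}
v_{tt}+\Phi(t)|\xi|^2v=0 .
\end{equation}
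Over each ball of $\R^n_\xi$ this is a linear ordinary differential equation in $L^2$. By uniqueness we may therefore represent $v$ by solving (\ref{L}) classically for each $\xi$. For $\rho>0$ we introduce the continuous function
\[
h_\rho(t):=\int_{|\xi|\ge\rho}|\xi|\,\cE(t,\xi)\,d\xi .
\]
This section is devoted to the following estimate.

\begin{Prop}\label{PropL}
There is a constant $C$, depending only on $K$, such that
\begin{equation}\label{main}
\cE(t,\xi)\le C\,\cE(s,\xi)\exp\Bigl(C(t-s)\rho\,e^{-\kappa|\xi|/\rho}+C\int_s^th_\rho(t')\,dt'\Bigr)
\end{equation}
for all $\rho>0$, $\xi\ne0$ and $0\le s\le t<T$.
\end{Prop}

We first reduce (\ref{main}) to solving a Riccati equation approximately. We then write down the low frequency system and construct the approximate solution on its phase space.

\subsection{Reduction to a Riccati equation}
\begin{Lemm}\label{Ric}
Let $\lambda>0$, let $p\in C^1([0,T);\C)$ satisfy $\re p\ge\frac12$ and $|p|\le K$, and put
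\[
R:=p'+\ii\lambda(\Phi-p^2).
\]
Then for $|\xi|=\lambda$ and $0\le s\le t<T$ we have
\[
\cE(t,\xi)\le C_0\,\cE(s,\xi)\exp\Bigl(6\int_s^t|R(t')|\,dt'\Bigr),
\]
where $C_0$ depends only on $K$.
\end{Lemm}

\begin{proof}
Let $w$ be the real or the imaginary part of $v(\cdot,\xi)$, so that $w''+\lambda^2\Phi w=0$. Write $p=\alpha+\ii\beta$ and set
\[
z:=w'+\ii\lambda pw,\qquad Q:=|z|^2/\alpha .
\]
Since $\im z=\lambda\alpha w$, we have $\lambda|w|\le|z|/\alpha\le2|z|$, and hence $|w'|\le(1+2K)|z|$. Also $|z|\le|w'|+K\lambda|w|$. So $Q$ is comparable to $(w')^2+\lambda^2w^2$, with constants depending only on $K$. Direct computation gives
\[
z'=\ii\lambda pz+\ii\lambda Rw,\qquad \re R=\alpha'+2\lambda\alpha\beta ,
\]
and therefore
\[
Q'=-\frac{\re R}{\alpha}\,Q+\frac2\alpha\re(\ii\lambda Rw\bar z)\le\frac{3|R|}{\alpha}\,Q\le6|R|\,Q .
\]
Apply Gronwall's inequality and add the estimates for the two choices of $w$.
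\end{proof}

\subsection{The low frequency system}
Fix $\rho>0$ and let $\Omega:=\{|\xi|<\rho\}$. Let $X:=\C\times L^1(\Omega;\C)^3$, with elements $y=(y_0,y_1,y_2,y_3)$, and let $\|y\|_X$ be the largest of the norms of the four components. The curve
\[
Y(t):=\bigl(\Phi(t),\ |\xi|^2|v|^2,\ |\xi|\re(v_t\bar v),\ |v_t|^2\bigr),
\]
with the last three entries restricted to $\Omega$, belongs to $C^1([0,T);X)$. From (\ref{L}) and $\Phi'=2\int_{\R^n}|\xi|^2\re(v_t\bar v)\,d\xi$ we get
\begin{equation}\label{ODE}
Y'=F(Y)+g(t)\,e_0,\qquad e_0:=(1,0,0,0),
\end{equation}
where $F:X\to X$ is the continuous quadratic polynomial
\[
F(y):=\Bigl(2\int_\Omega|\xi|y_2\,d\xi,\ \ 2|\xi|y_2,\ \ |\xi|(y_3-y_0y_1),\ \ -2|\xi|y_0y_2\Bigr),
\]
and
\begin{equation}\label{g}
g(t):=2\int_{|\xi|\ge\rho}|\xi|^2\re(v_t\bar v)\,d\xi,\qquad|g(t)|\le2h_\rho(t).
\end{equation}

Let $U(r)$ be the union of the open balls of radius $r$ in $X$ centred at the points $Y(t)$, $0\le t<T$. By (\ref{EC}) we have $\|Y(t)\|_X\le K-1$, and so
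\begin{equation}\label{U}
\re y_0\ge\tfrac12,\qquad\|y\|_X\le K-\tfrac12,\qquad\|F(y)\|_X\le2K^2\rho
\qquad\text{on }U(\tfrac12).
\end{equation}

For a holomorphic (that is, complex Fr\'echet differentiable) function $f$ on an open subset of $X$, let
\[
Df(y):=df(y)F(y)
\]
be its derivative along $F$. This function is again holomorphic; see for instance \cite{Mu}. Suppose that $|f|\le A$ on a ball with centre $y\in U(\frac12)$ and radius $\delta$. Cauchy's inequality in one variable, applied on the complex lines through $y$, gives
\begin{equation}\label{Cauchy}
\|df(y)\|_{X^*}\le\frac A\delta,\qquad|Df(y)|\le\frac{2K^2\rho A}{\delta}.
\end{equation}

\subsection{Completion of the proof of Proposition \ref{PropL}}
Fix $\lambda>0$. The equation $R=0$ can be written as $p=\sqrt{\Phi-\ii p'/\lambda}$. We iterate this formula with $D$ in place of $d/dt$. Put
\[
\delta:=\frac{8K^3\rho}{\lambda},\qquad
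N:=1+\Bigl\lfloor\frac{\kappa\lambda}{\rho}\Bigr\rfloor,\qquad
U_k:=U\bigl(\tfrac12-(k-1)\delta\bigr)\quad(1\le k\le N).
\]
Since $(N-1)\delta\le8K^3\kappa=\frac14$, every $U_k$ contains $U(\frac14)$. If $1\le k<N$ and $f$ is holomorphic on $U_k$, then (\ref{Cauchy}) gives
\begin{equation}\label{step}
\frac1\lambda\sup_{U_{k+1}}|Df|\le\frac1{4K}\sup_{U_k}|f| .
\end{equation}
Using the principal square root, define
\[
p_0:=0,\qquad p_k(y):=\sqrt{y_0-\frac{\ii}{\lambda}Dp_{k-1}(y)}\qquad(y\in U_k,\ 1\le k\le N).
\]
We claim that $p_k$ is well defined and holomorphic, with
\begin{equation}\label{pk}
\re p_k\ge\tfrac12,\qquad|p_k|\le K\qquad\text{on }U_k .
\end{equation}
Indeed, $|Dp_{k-1}|/\lambda\le\frac14$ on $U_k$. This is trivial for $k=1$, and for $k\ge2$ it follows from (\ref{step}) and the claim for $k-1$. By (\ref{U}), the radicand $\zeta$ then satisfies $\re\zeta\ge\frac14$ and $|\zeta|\le K$. As $\re\sqrt\zeta\ge\sqrt{\re\zeta}$, the claim follows by induction.

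For $1\le k<N$ we have $p_{k+1}^2-p_k^2=-\ii\lambda^{-1}D(p_k-p_{k-1})$ and $|p_{k+1}+p_k|\ge1$ on $U_{k+1}$. Hence (\ref{step}) yields
\[
\sup_{U_{k+1}}|p_{k+1}-p_k|\le\frac14\sup_{U_k}|p_k-p_{k-1}| .
\]
Starting from $|p_1-p_0|\le K$, we obtain
\begin{equation}\label{diff}
|p_N-p_{N-1}|\le4^{1-N}K\qquad\text{on }U(\tfrac14).
\end{equation}

Now let $p(t):=p_N(Y(t))$. By (\ref{pk}), this function satisfies the hypotheses of Lemma \ref{Ric}. By (\ref{ODE}) and the definition of $p_N$,
\[
p'=Dp_N(Y)+g\,dp_N(Y)e_0,\qquad \ii\lambda(\Phi-p^2)=-Dp_{N-1}(Y),
\]
so that
\[
R=D(p_N-p_{N-1})(Y)+g\,dp_N(Y)e_0 .
\]
We apply (\ref{Cauchy}) on the ball of radius $\frac14$ about $Y(t)$, using (\ref{diff}) for the first term and (\ref{pk}), (\ref{g}) for the second. Since $N\ge\kappa\lambda/\rho$, we find
\[
|R(t)|\le32K^3\rho\,4^{-N}+8Kh_\rho(t)\le32K^3\rho\,e^{-\kappa\lambda/\rho}+8Kh_\rho(t).
\]
Lemma \ref{Ric} now gives (\ref{main}) for $|\xi|=\lambda$, with $C=\max\{C_0,192K^3\}$. \qed

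\section{Proof of the main theorem}
\subsection{Continuation of the local solution}
We prove Theorem \ref{Crit}. Let $u$ be the maximal solution of Lemma \ref{local}. Taking $s=0$ in (\ref{main}), we see that (\ref{prop}) holds for a finite $\tau\le T$ as soon as $\int_0^\tau h_\rho\,dt<\infty$ for one value of $\rho$. In particular it holds for every $\tau<T$, and it remains to show that $T=\infty$.

Assume that $T<\infty$. Fix $T_0\in[0,T)$ with $C(T-T_0)\le\sigma/2$, and then $C_1$ with $\cE(T_0,\xi)\le C_1\cE(0,\xi)$. For $\rho>0$ and $T_0\le t<T$ put $\Lambda(t):=C\int_{T_0}^th_\rho\,dt'$. Multiply (\ref{main}), with $s=T_0$, by $|\xi|$ and integrate over $|\xi|\ge\rho$. By the Cauchy--Schwarz inequality,
\begin{align*}
h_\rho(t)&\le CC_1e^{\Lambda(t)}\int_{|\xi|\ge\rho}|\xi|\exp\Bigl(\frac\sigma2\rho\,e^{-\kappa|\xi|/\rho}\Bigr)\cE(0,\xi)\,d\xi\\
&\le CC_1e^{\Lambda(t)}\sqrt{I(\rho)\,h_\rho(0)} .
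\end{align*}
As $\rho\to\infty$ we have $h_\rho(0)\to0$, while $I(\rho)$ stays bounded along a sequence. So we can fix $\rho$ such that
\[
-\frac{d}{dt}e^{-\Lambda(t)}=Ch_\rho(t)e^{-\Lambda(t)}\le C^2C_1\sqrt{I(\rho)\,h_\rho(0)}\le\frac1{2T}.
\]
Since $\Lambda(T_0)=0$, it follows that $e^{-\Lambda}\ge\frac12$ on $[T_0,T)$, and thus $\int_0^Th_\rho\,dt<\infty$. Therefore (\ref{prop}) holds with $\tau=T$, and $\int_{\R^n}|\xi|\cE(t,\xi)\,d\xi$ is bounded on $[0,T)$. This contradicts Lemma \ref{local}. \qed

\begin{Rem}
The constants are chosen in the order $C$, $T_0$, $C_1$, $\rho$. This is possible because $C$ and $\kappa$ depend only on the conserved energy, and not on the cut-off $\rho$.
\end{Rem}

\subsection{Comparison of the weights}\label{weights}
We prove Theorem \ref{MThm}. Write $\cM:=\mM(\cdot\,;\{k!L_k\})$ and $\tcM:=\mM(\cdot\,;\{L_k\})$, and take $\eta$ and $\{\rho_j\}$ from Definition \ref{defB}. Since $G(\rho_1,\eta,\cM,\tcM)<\infty$ and $\tcM$ is bounded on $[0,1]$,
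\begin{equation}\label{reg0}
\int_{\R^n}\tcM\Bigl(\frac{|\xi|}{\rho_1}\Bigr)\cE(0,\xi)\,d\xi<\infty .
\end{equation}
As $\tcM(r)\ge r^2/L_2$, the data belong to $H^2\times H^1$. By (\ref{fact}),
\[
\frac{r^k}{k!L_k}\le\frac1{L_0}\cdot\frac{\kappa^{-k}}{k!}\cdot\frac{(\kappa r)^k}{k!}.
\]
Hence, with $A:=e^{1/\kappa}/L_0$,
\begin{equation}\label{two}
\cM(r)\le Ae^{\kappa r},\qquad\text{and clearly}\qquad\cM(r)\le\tcM(r).
\end{equation}
Let $\sigma:=\eta/(2A)$. For $|\xi|\ge\rho$ put $r:=|\xi|/\rho$ and $\theta:=\eta|\xi|/(2\cM(r))$. Then (\ref{two}) gives
\[
\sigma\rho\,e^{-\kappa r}\le\theta,\qquad|\xi|=\frac2\eta\cM(r)\,\theta\le\frac2\eta\tcM(r)\,e^{\theta}.
\]
Thus $I(\rho)\le\frac2\eta G(\rho,\eta,\cM,\tcM)$, which is bounded along $\{\rho_j\}$. By Theorem \ref{Crit} the solution is global. Finally, (\ref{prop}) and (\ref{reg0}) give (\ref{reg}) with $\rho=\rho_1$. \qed

\subsection{Concluding remarks}
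\begin{itemize}
\item
The inequalities (\ref{two}) also hold for $\cM(r)=\tcM(r)=r^m$, with another $A$. So the same proof gives the global solvability in $B_\Delta^{(m)}$ for all $m\ge2$ \cite{M02,M05,H06}.

\item
Theorem \ref{MThm} remains true for the larger class $\cB_\Delta(\{L_k\},\{L_k\})$, as was expected in \cite[Section 4.4]{H15}. To see this, note that (\ref{reg0}) still holds, and consider the nondecreasing sequence $b_k:=L_k/(kL_{k-1})$.

If $b_k\to\infty$, then $A:=\sup_kk!/(\kappa^kL_k)$ is finite and $\tcM(r)\le Ae^{\kappa r}$. Section \ref{weights} then applies with $\cM=\tcM$.

If $b_k\le b$ for all $k$, then $L_k\le L_0b^kk!$, and therefore
\[
e^{r/(2b)}-1=\sum_{k\ge1}2^{-k}\frac{r^k}{b^kk!}\le L_0\tcM(r).
\]
With $\sigma:=1/(4b\rho_1)$, (\ref{reg0}) gives
$I(\rho)\le\int_{\R^n}|\xi|e^{\sigma|\xi|}\cE(0,\xi)\,d\xi<\infty$ for all $\rho$, and Theorem \ref{Crit} applies again.

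\item
Gaps of logarithmic ratio suffice for global solvability. Suppose that $(u_0,u_1)\in H^2\times H^1$ and that $\cE(0,\xi)$ vanishes for $\rho_j\le|\xi|\le\kappa^{-1}\rho_j\log\rho_j$, where $\rho_j\to\infty$. Then $I(\rho_j)\le e^\sigma h_{\rho_j}(0)$, so Theorem \ref{Crit} applies.
\end{itemize}

\end{document}
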